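\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\mathsf H}
\newcommand{\cCE}{c_{\mathrm{CE}}}

\title[Beyond the Linial--Saks constant]{Beyond the Linial--Saks constant\\ for central elements of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The central element problem asks for the best constant $\cCE$ such that every nonempty finite poset has an element lying in a proportion between $\cCE$ and $1-\cCE$ of its order ideals. The bounds known since 1985 are $\cCE\ge(3-\log_25)/4=0.1695\ldots$, due to Linial and Saks, and $\cCE\le0.197$, due to Shearer. We improve both and prove
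\[
 0.179\le\cCE<c_5=0.19686\ldots,
\]
where $c_5$ is the value given by $5$-regular bipartite graphs of large girth. The lower bound comes from the entropy of the union and of the intersection of three independent random ideals. We also show that the inequality behind it fails at $0.1797$. The exact value of $\cCE$ remains open.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ideal} of a finite poset $P$ is a downward closed subset, possibly empty. For $u\in P$, let $p(u)$ be the proportion of ideals that contain $u$. Define
\[
 c(P):=\max_{u\in P}\min\{p(u),1-p(u)\},\qquad \cCE:=\inf_Pc(P),
\]
where $P$ ranges over the nonempty finite posets. The constant $\cCE$ measures the progress that one membership query can guarantee in the search for an unknown ideal~\cite{ls-search}.

Colbourn and Rival, and independently Rosenthal, asked whether $\cCE>0$; see~\cite{ls}. Sands~\cite{sands} obtained a positive bound for posets of any fixed height. Linial and Saks~\cite{ls} answered the question by proving
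\[
 \cCE\ge\frac{3-\log_25}{4}=0.1695\ldots,
\]
and they report an example of Shearer giving $\cCE\le0.197$. For series-parallel and interval orders, Faigle, Lov\'asz, Schrader and Tur\'an~\cite{flst} proved the bound $1/4$. We know of no published improvement of either general bound. Our main result raises the lower one.

\begin{theorem}\label{thm:lower}
Every nonempty finite poset has an element $u$ with $0.179<p(u)<0.821$. Hence $\cCE\ge0.179$.
\end{theorem}

A bipartite graph with classes $A,B$ defines a poset in which $a<b$ for each edge $ab$ with $a\in A$ and $b\in B$. The map $J\mapsto(A\setminus J)\cup(B\cap J)$ is a bijection from ideals to independent sets. Thus every nonempty bipartite graph has a vertex in more than $17.9\%$ of its independent sets.

Let $R_0$ be the positive root of $R(1+R)^4=1$, and put
\[
 c_5:=\frac{R_0}{1+2R_0}=0.19686\ldots.
\]
This is the limit of $c(P)$ for $5$-regular bipartite graphs of growing girth, and it rounds to Shearer's value. Our second theorem shows that these graphs are not extremal, although the gain we prove is very small.

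\begin{theorem}\label{thm:upper}
There is a poset $P$ of height two with $c(P)<c_5$.
\end{theorem}

The proof of Theorem~\ref{thm:lower} uses several ideas from work on union-closed families. Bounding the entropy of a union of independent samples one coordinate at a time is due to Gilmer~\cite{gilmer}, and Yuster~\cite{yuster} considered more than two samples. Sawin~\cite{sawin} steered the union bit towards probability $1/2$ and took weighted combinations of entropy estimates; see also Liu~\cite{liu}. Costa and Sadhu~\cite{costa-sadhu} treat such combinations by pointwise product estimates, a technique used in Section~4. The additional point here is that the ideals of a poset are closed under both union and intersection. The loss that one operation causes on part of the poset can therefore be charged to the gain that the other produces on the same part.

Throughout, $\Ent$ is Shannon entropy in bits, $\ln$ is the natural logarithm, and
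\[
 H(x):=-x\log_2x-(1-x)\log_2(1-x),\qquad \widehat H(x):=H(\min\{x,1/2\}).
\]
We write $\zeta(Q)$ for the binary logarithm of the number of ideals of a poset $Q$.

\medskip
\noindent\textbf{Roadmap.}
Section~2 gives an entropy criterion and two constructions of random ideals. Section~3 deduces Theorem~\ref{thm:lower} from two one-coordinate inequalities, which are proved in Sections~4 and~5. Section~6 proves Theorem~\ref{thm:upper}, and Section~7 gives the limit of the criterion. Appendix~A lists the numerical values used. Each is the value of an elementary function at a rational point.

\section{An entropy criterion and two constructions}

In this section we reduce the problem to an inequality for sparse random ideals, and we estimate each term of that inequality by a sum over the elements.

\begin{definition}
A \emph{$\delta$-sparse pair} on a finite poset $Q$ is a pair $(F,Y)$ of random ideals of $Q$ such that, given $F$, the ideal $Y$ is uniform among the ideals of $F$, and $\Prob(u\in Y)\le\delta$ for every $u\in Q$. We denote by $(F_i,Y_i)$, $i=1,2,3$, independent copies of the pair.
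\end{definition}

\begin{proposition}\label{prop:criterion}
Let $0<\delta<1/2$ and $\varepsilon\ge0$. Suppose that, for every $\delta$-sparse pair on a nonempty finite poset $Q$, there is a random ideal $V\subseteq Y_1\cup Y_2\cup Y_3$ with
\begin{equation}\label{eq:criterion}
 \Ent(V)+\E\,\zeta(F_1\cap F_2\cap F_3)+\varepsilon\zeta(Q)>(1+\varepsilon)\bigl(\Ent(Y)+\E\,\zeta(F)\bigr).
\end{equation}
Then $c(P)>\delta$ for every nonempty finite poset $P$.
\end{proposition}

\begin{proof}
Suppose that $c(P)\le\delta$. Then $P$ is the disjoint union of the ideal $L:=\{p\ge1-\delta\}$ and the set $U:=\{p\le\delta\}$. Let $L^*$ be $L$ with the order reversed. The map $J\mapsto(X,Y):=(L\setminus J,\,U\cap J)$ is a bijection from the ideals of $P$ to the pairs in which $X$ is an ideal of $L^*$, $Y$ is an ideal of $U$, and no element of $X$ is below an element of $Y$ in $P$. Put
\[
 F(X):=\{u\in U:\text{no }x\in X\text{ has }x<u\},\qquad
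 E(Y):=\{x\in L:\text{no }u\in Y\text{ has }x<u\}.
\]
These are ideals of $U$ and $L^*$, respectively. If $J$ is uniform, then $(F(X),Y)$ is a $\delta$-sparse pair on $U$ and $(E(Y),X)$ is a $\delta$-sparse pair on $L^*$. By the chain rule,
\begin{equation}\label{eq:chain}
 \zeta(P)=\Ent(Y)+\E\,\zeta(E(Y))=\Ent(X)+\E\,\zeta(F(X)).
\end{equation}

Let $V_U$ and $V_L$ be the random ideals supplied by the hypothesis. If one of the two posets is empty, use the empty ideal for it; both sides of \eqref{eq:criterion} are then zero. Completing $V_U$ by a uniform ideal of $E(V_U)$ gives a random ideal of $P$, whose entropy is at most $\zeta(P)$. Since $E(V_U)\supseteq\bigcap_iE(Y_i)$, this argument and its dual yield
\[
 \zeta(P)\ge\Ent(V_U)+\E\,\zeta\Bigl(\bigcap_iE(Y_i)\Bigr),\qquad
 \zeta(P)\ge\Ent(V_L)+\E\,\zeta\Bigl(\bigcap_iF(X_i)\Bigr).
\]
Also $\zeta(P)\ge\zeta(U)$ and $\zeta(P)\ge\zeta(L^*)$. Now add the two instances of \eqref{eq:criterion}, at least one of which is strict. The left-hand sides sum to at most $2(1+\varepsilon)\zeta(P)$. By \eqref{eq:chain}, the right-hand sides sum to exactly this number, a contradiction.
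\end{proof}

Fix a $\delta$-sparse pair on $Q$, and list $Q$ so that each element comes after all the elements above it. The \emph{past} of $u$ is the restriction of $Y$ to the elements listed before $u$. Call $u$ \emph{forced} if $Y$ contains an element strictly above $u$; this event is determined by the past. Set
\[
 s_u:=\Prob(u\text{ is forced}),\qquad m_u:=\Prob(u\text{ is a maximal element of }Y),\qquad q_u:=\Prob(u\in F).
\]
Thus $s_u+m_u=\Prob(u\in Y)\le\delta$. Let $(x_u,\rho_u)$ have the law of
\[
 \bigl(\Prob(u\in Y\mid\text{past}),\ \Prob(u\in Y\mid\text{past},F)\bigr)
\]
conditioned on $u$ not being forced. Deleting an unforced $u$ from an ideal of $F$ gives an ideal of $F$ with the same past. Hence $x_u,\rho_u\in[0,1/2]$. Moreover $\E(\rho_u\mid x_u)=x_u$ and $(1-s_u)\E x_u=m_u$. Since $\E\,\zeta(F)=\Ent(Y\mid F)$, the chain rule gives
\begin{equation}\label{eq:right}
 \Ent(Y)+\E\,\zeta(F)=\sum_{u\in Q}(1-s_u)\bigl(\E H(x_u)+\E H(\rho_u)\bigr).
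\end{equation}

\begin{lemma}\label{lem:data}
Let $u\in Q$.
\begin{enumerate}
\item[(a)] If $u$ is minimal, then $q_u=s_u+2m_u$ and $(1-s_u)\E H(\rho_u)=2m_u$.
\item[(b)] Otherwise, $2m_u\le\delta-s_u$ and $(1-s_u)\Prob(\rho_u>0)\le2(\delta-s_u)-m_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A forced element always lies in $F$. For an unforced minimal element, $\rho_u=1/2$ if $u\in F$ and $\rho_u=0$ otherwise. This proves~(a).

For (b), choose a minimal element $b<u$. Consider the event that $u\notin Y$ and $Y\cup\{u\}$ is an ideal of $F$. It has probability $m_u$, by adding $u$. It is disjoint from the event $u\in Y$, and both events imply $b\in Y$. Hence $s_u+2m_u\le\delta$. Next, $s_b\ge s_u+m_u$, so (a) gives
\[
 q_u\le q_b=2(s_b+m_b)-s_b\le2\delta-s_u-m_u.
\]
Finally, $(1-s_u)\Prob(\rho_u>0)\le q_u-s_u$.
\end{proof}

For a random variable $x$ with values in $[0,1/2]$ and independent copies $x_1,x_2,x_3$, define
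\[
 T(x):=\E\,\widehat H\bigl(1-(1-x_1)(1-x_2)(1-x_3)\bigr).
\]

\medskip
\noindent\textbf{The thinned union.}
We build $V$ along the list. If $u$ is forced in at least one of $Y_1,Y_2,Y_3$, put $u$ in $V$. Otherwise, let $\sigma$ be the conditional probability that $u\in Y_1\cup Y_2\cup Y_3$, given the three pasts. If $u$ lies in this union, put it in $V$ with probability $\min\{1,1/(2\sigma)\}$, using fresh randomness.

Every element of $V$ lies in some $Y_i$, and all elements below it are forced in that $Y_i$. Hence $V$ is an ideal. In the chain rule for $\Ent(V)$, condition the term of $u$ also on the three pasts. This cannot increase the term, so
\begin{equation}\label{eq:V}
 \Ent(V)\ge\sum_{u\in Q}(1-s_u)^3T(x_u).
\end{equation}

\medskip
\noindent\textbf{The resampled union.}
Proceed in the same way, but decide by a fair coin each minimal element of $Q$ that is forced in none of the copies. The result is again an ideal of $Q$, and therefore
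\begin{equation}\label{eq:Q}
 \zeta(Q)\ge\sum_{u\text{ minimal}}(1-s_u)^3+\sum_{u\text{ not minimal}}(1-s_u)^3T(x_u).
\end{equation}
Finally, every set of minimal elements is an ideal, so
\begin{equation}\label{eq:F}
 \E\,\zeta(F_1\cap F_2\cap F_3)\ge\sum_{u\text{ minimal}}q_u^3.
\end{equation}

\section{Proof of Theorem~\ref{thm:lower}}

Here we state the two inequalities that remain to be proved, and deduce the theorem from them. In Sections~3--5 we fix
\[
 \delta:=0.179,\qquad\varepsilon:=0.04,
\]
and $x,\rho$ denote random variables taking finitely many values in $[0,1/2]$.

\begin{lemma}\label{lem:first}
Let $0\le s\le\delta$, put $m:=(1-s)\E x$, and suppose that $s+m\le\delta$. Then
\begin{equation}\label{eq:first}
 (1-s)^3\bigl(T(x)+\varepsilon\bigr)+(s+2m)^3>(1+\varepsilon)\bigl((1-s)\E H(x)+2m\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:second}
Let $0\le\theta\le\delta$. Suppose that $\E(\rho\mid x)=x$, $\E x\le\theta/2$ and $\Prob(\rho>0)\le2\theta-\E x$. Then
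\begin{equation}\label{eq:second}
 T(x)\ge\Bigl(\frac{1-\theta}{1-\delta}\Bigr)^2\bigl(\E H(x)+\E H(\rho)\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We verify \eqref{eq:criterion} by substituting \eqref{eq:right}--\eqref{eq:F} and comparing the terms of each $u\in Q$. If $u$ is minimal, Lemmas~\ref{lem:data}(a) and~\ref{lem:first} show that its contribution on the left is strictly larger than its contribution on the right.

If $u$ is not minimal, put $\theta:=(\delta-s_u)/(1-s_u)\in[0,\delta]$. Lemma~\ref{lem:data}(b) gives the hypotheses of Lemma~\ref{lem:second}, and $(1-\theta)/(1-\delta)=1/(1-s_u)$. Hence
\[
 (1-s_u)^3T(x_u)\ge(1-s_u)\bigl(\E H(x_u)+\E H(\rho_u)\bigr).
\]
Multiplied by $1+\varepsilon$, this is the required comparison. A nonempty poset has a minimal element, so \eqref{eq:criterion} holds and Proposition~\ref{prop:criterion} applies.
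\end{proof}

\section{The inequality for minimal elements}

This section proves Lemma~\ref{lem:first}. We bound the entropy by polynomials, use these bounds to place two normalized expectations below a polygonal line, and then check the vertices of that line.

Put $\varphi(t):=1-\widehat H(1-t)$. Thus $\varphi$ vanishes on $[0,1/2]$ and equals $1-H$ on $[1/2,1]$. For $0\le y\le1$ we have
\[
 \varphi\Bigl(\frac{1+y}2\Bigr)=y\,\psi(y),\qquad
 \psi(y):=\frac1{\ln2}\sum_{k\ge1}\frac{y^{2k-1}}{2k(2k-1)}.
\]

\begin{lemma}\label{lem:pointwise}
The following statements hold.
\begin{enumerate}
\item[(a)] The function $\varphi(t)-1.139\,t^4$ is convex on $[1/2,1]$.
\item[(b)] On $[0,1]$, the function $\varphi$ is bounded above by each of
\[
 P_1(t):=0.3101-0.83\,t+1.68\,t^4,\qquad P_2(t):=0.2566-0.7\,t+1.5\,t^4.
\]
\item[(c)] For $0\le y\le1$, one has $\psi(y)\le(1+y)^3/8\le0.14+0.907\,\psi(y)$.
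\end{enumerate}
\end{lemma}

\begin{proof}
On $(1/2,1)$ we have $\varphi''(t)=1/(t(1-t)\ln2)$. Hence the second derivative of $Ct^4-\varphi(t)$ has the sign of
\begin{equation}\label{eq:sign}
 12C(\ln2)\,t^3(1-t)-1.
\end{equation}
The function $t^3(1-t)$ is unimodal with maximum $27/256$. Since $12\cdot1.139\cdot\frac{27}{256}\ln2<1$, part~(a) follows.

For (b), the minimum of $A-Bt+Ct^4$ is $A-\frac34Bt_0$, where $t_0=(B/4C)^{1/3}$. We have $t_0<0.4981$ for $P_1$ and $t_0<0.4887$ for $P_2$, so both polynomials are positive. This settles $t\le1/2$. On $[1/2,1]$, put $g_j:=P_j-\varphi$. By \eqref{eq:sign}, $g_j$ is convex on an interval $I_j$ and concave on each side of it. Moreover $0.555\in I_1$ and $0.58\in I_2$. By \eqref{eq:num-g}, the tangent to $g_j$ at that point is positive on $[1/2,1]$, so $g_j>0$ on $I_j$. Since $g_j(1/2)>0$ and $g_j(1)>0$, concavity covers the rest.

For (c), the coefficients of $\psi$ are positive and sum to $1$, and the first is smaller than $3/4$. Hence
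\[
 \psi(y)\le\frac{3y+y^3}4=\frac{(1+y)^3-(1-y)^3}8\le\frac{(1+y)^3}8.
\]
Now put $g_3(y):=0.14+0.907\psi(y)-(1+y)^3/8$. The function $g_3''$ is convex, and $g_3''(0)<0<g_3''(0.9)$; four terms of the series suffice for the second inequality. Thus $g_3$ is first concave and then convex, and $0.9$ lies in the convex part. By \eqref{eq:num-g}, the tangent at $0.9$ is positive on $[0,1]$. Together with $g_3(0)>0$, this gives $g_3>0$.
\end{proof}

Assume that $\E x\le\delta$. Put $u:=1-x$ and $w:=\E(2u-1)\ge0.642$. With independent copies $u_1,u_2,u_3$ of $u$, define
\[
 D_1:=\frac{\E\varphi(u)}w,\qquad D_3:=\frac{\E\varphi(u_1u_2u_3)}{w^3}.
\]
Then $\E H(x)=1-wD_1$ and $T(x)=1-w^3D_3$.

\begin{lemma}\label{lem:polygon}
We have $0.5017\le D_1\le1$, and $(D_1,D_3)$ lies on or below the polygonal line with vertices
\begin{equation}\label{eq:vertices}
 (0.5017,\,0.032),\quad(0.55,\,0.146),\quad(0.65,\,0.389),\quad(0.915,\,0.915),\quad(1,\,1).
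\end{equation}
\end{lemma}

\begin{proof}
Keep $u$ with probability $\lambda>0$ and replace it by $1/2$ otherwise. This multiplies $w$ and $\E\varphi(u)$ by $\lambda$. It multiplies $\E\varphi(u_1u_2u_3)$ by $\lambda^3$, since $\varphi$ vanishes on $[0,1/2]$. So $D_1$ and $D_3$ are unchanged, and we may assume that $w=0.642$, that is, $\E u=0.821$.

The bound $\psi\le1$ gives $D_1\le1$. Jensen's inequality and $\varphi(0.821)>0.3221$ give $D_1\ge0.5017$. By Lemma~\ref{lem:pointwise}(a) and Jensen's inequality,
\[
 \E u^4\le0.821^4+\frac{0.642D_1-0.3221}{1.139}\le M(D_1),\qquad M(D):=0.1716+0.5637D.
\]
By independence, Lemma~\ref{lem:pointwise}(b) now gives $D_3\le B_1(D_1)$ and $D_3\le B_2(D_1)$, where
\[
 B_1(D):=\frac{0.3101-0.83\cdot0.821^3+1.68M(D)^3}{0.642^3},\qquad
 B_2(D):=\frac{0.2566-0.7\cdot0.821^3+1.5M(D)^3}{0.642^3}.
\]

Next put $t:=u_1u_2u_3$ and $y_i:=2u_i-1$. Among three independent events of probabilities $1-u_i$, an odd number occur with probability $(1-y_1y_2y_3)/2$, and at least one occurs with probability $1-t$. Hence $2t-1\le y_1y_2y_3$. Since $\psi$ is increasing, this inequality and Lemma~\ref{lem:pointwise}(c) give the product estimates
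\[
 \varphi(t)\le\prod_{i=1}^3y_iu_i^3\le\prod_{i=1}^3\bigl(0.14y_i+0.907\varphi(u_i)\bigr),\qquad
 \varphi(t)\le\varphi(u_1)\,y_2y_3.
\]
Both are trivial when $t\le1/2$. Taking expectations, we obtain $D_3\le B_3(D_1)$ and $D_3\le B_4(D_1)$, where
\[
 B_3(D):=(0.14+0.907D)^3,\qquad B_4(D):=D.
\]
Each $B_j$ is convex. By \eqref{eq:num-B}, it lies on or below the $j$th segment of the polygonal line at both endpoints, and hence along the whole segment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
We have $\E x\le(\delta-s)/(1-s)\le\delta$, so Lemma~\ref{lem:polygon} applies. Put $v:=1-s$ and $z:=vw=1-s-2m$. The left-hand side of \eqref{eq:first} minus the right-hand side is
\[
 N:=1.04\,(v^3-2v+z+zD_1)+(1-z)^3-z^3D_3.
\]
This is affine in $(D_1,D_3)$ and decreasing in $D_3$. It therefore suffices to prove $N>0$ at the five points \eqref{eq:vertices}.

The hypotheses give $z\le v\le1$ and $v+z\ge1.642$. Thus $0.642\le z\le1$ and $v\ge\max\{z,1.642-z\}\ge0.821$. The function $v^3-2v$ is increasing for $v\ge0.821$, so we may take $v=\max\{z,1.642-z\}$.

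\smallskip
\noindent\emph{Case A: $z\le0.821$.} Write $z=0.642+\eta$ and $v=1-\eta$, with $0\le\eta\le0.179$. The coefficient of $\eta^3$ in $N$ is $-(2.04+D_3)$. Using $\eta^3\le0.179\eta^2$, we get $N\ge n_0+n_1\eta+n_2\eta^2$, where
\begin{align*}
 n_0&=1.04\,(0.642D_1-0.358)+0.358^3-0.642^3D_3,\\
 n_1&=1.04D_1-0.384492-1.236492D_3,\\
 n_2&=3.82884-2.105D_3.
\end{align*}
At the five vertices, in the order of \eqref{eq:vertices}, these coefficients have the following lower bounds.
\[
\begin{array}{c|ccccc}
 n_0&0.00007&0.0021&0.0046&0.0423&0.0766\\
 n_1&0.097&0.006&-0.190&-0.565&-0.581\\
 n_2&3.76&3.52&3.00&1.90&1.72
\end{array}
\]
All entries in the first two columns are positive, and the other three columns satisfy $n_1^2<4n_0n_2$. Hence $N>0$.

\smallskip
\noindent\emph{Case B: $z\ge0.821$.} Now $v=z$ and
\[
 N=z\bigl[(1.04-D_3)z^2-1.04(1-D_1)\bigr]+(1-z)^3.
\]
At every vertex but the fourth, the bracket is positive because $z^2>0.674$. At the fourth it equals $0.125z^2-0.0884$, which is positive for $z\ge0.842$. For $0.821\le z\le0.842$ we have $N\ge-0.842\cdot0.0042+0.158^3>0$.
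\end{proof}

\section{The inequality for the other elements}

This section proves Lemma~\ref{lem:second}. We write the entropy as an integral of truncated linear functions. A comparison argument then replaces the law of $x$ by its mean, and an explicit inequality remains.

Put
\[
 m:=\E x,\qquad r:=2\theta-m,\qquad\mu=\mu(\theta):=\Bigl(\frac{1-\theta}{0.821}\Bigr)^2.
\]
If $m=0$, both sides of \eqref{eq:second} vanish. So assume that $m>0$. Then $2m<r\le2\theta$ and $1\le\mu<\frac32(1-\theta)^2$. Define
\[
 G(a):=1-(1-a)^3-\mu\bigl(a+\min\{a,r\}\bigr),\qquad
 I:=G(1)+\int_{2m}^1\frac{G(a)}{a^2}\dd a.
\]

\begin{lemma}\label{lem:comparison}
If $I\ge0$, then \eqref{eq:second} holds.
\end{lemma}

\begin{proof}
Differentiation in $\xi$ verifies that
\[
 (\ln2)\,\widehat H(\xi)=\int_0^{1/2}\min\{\xi/\tau,1\}\frac{\dd\tau}{1-\tau}\qquad(0\le\xi\le1).
\]
Put $a(\tau):=\E\min\{x/\tau,1\}$ and $a_i:=\min\{x_i/\tau,1\}$. The function $\lambda\mapsto1-\prod_i(1-\lambda a_i)$ is concave on $[0,1]$ and vanishes at $0$. Hence
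\[
 1-\prod_i(1-x_i)\ge1-\prod_i(1-\tau a_i)\ge\tau\Bigl(1-\prod_i(1-a_i)\Bigr).
\]
Also $\E\min\{\rho/\tau,1\}\le\min\{a(\tau),r\}$, by Jensen's inequality and $\Prob(\rho>0)\le r$. It follows that
\begin{equation}\label{eq:layers}
 (\ln2)\bigl[T(x)-\mu(\E H(x)+\E H(\rho))\bigr]\ge\int_0^{1/2}\frac{G(a(\tau))}{1-\tau}\dd\tau.
\end{equation}

For $0<a\le r$,
\[
 G(a)/a=3-3a+a^2-2\mu\ge3-6\theta+4\theta^2-2\mu>0.
\]
On $[r,1]$ the function $G$ is concave, and $G(1)=1-\mu(1+r)<0$. So there is $a_0\in(r,1)$ such that $G\ge0$ on $[0,a_0]$, while $G$ is nonpositive and decreasing on $[a_0,1]$.

The function $a(\tau)$ is continuous, piecewise smooth and nonincreasing, with $a(1/2)=2m$. The product $\tau a(\tau)$ is nondecreasing. If $a(\tau)\le a_0$ for all $\tau$, the integral in \eqref{eq:layers} is nonnegative. Otherwise choose $\tau_0$ with $a(\tau_0)=a_0$, and put $A:=\tau_0a_0$. The integrand is nonpositive before $\tau_0$ and nonnegative after it. Hence replacing $1-\tau$ by $1-\tau_0$ cannot increase the integral.

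For $\tau\le\tau_0$ we have $a_0\le a(\tau)\le\min\{1,A/\tau\}$, so
\[
 \int_0^{\tau_0}G(a(\tau))\dd\tau\ge A\,G(1)+A\int_{a_0}^1\frac{G(a)}{a^2}\dd a.
\]
For almost every $\tau\ge\tau_0$ we have $-a'\le a/\tau\le a^2/A$, so
\[
 \int_{\tau_0}^{1/2}G(a(\tau))\dd\tau\ge A\int_{\tau_0}^{1/2}G(a(\tau))\frac{-a'(\tau)}{a(\tau)^2}\dd\tau
 =A\int_{2m}^{a_0}\frac{G(a)}{a^2}\dd a.
\]
Thus the integral in \eqref{eq:layers} is at least $AI/(1-\tau_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
By Lemma~\ref{lem:comparison}, it is enough to show that $I>0$. Integration gives
\[
 I=(3-2\mu)\ln\frac1{2m}-\mu\ln r-2\mu-\frac32+6m-2m^2.
\]
Write $2m=\theta(1-y)$ with $0\le y<1$, so that $r=\frac32\theta(1+y/3)$. The bounds $-\ln(1-y)\ge y+y^2/2$, $\ln(1+y/3)\le y/3$ and $2m^2\le\theta^2/2$ yield
\begin{equation}\label{eq:I}
 I\ge K(\theta)-b(\theta)y+\frac{3-2\mu}2\,y^2\ge K(\theta)-\Lambda(\theta),
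\end{equation}
where
\begin{gather*}
 K(\theta):=(3-\mu)\ln\frac1\theta-\mu\Bigl(2+\ln\frac32\Bigr)-\frac32+3\theta-\frac{\theta^2}2,\\
 b(\theta):=\frac73\mu+3\theta-3,\qquad\Lambda(\theta):=\frac{\max\{b(\theta),0\}^2}{2(3-2\mu)}.
\end{gather*}
On $[0,\delta]$, the function $b$ decreases and $3-2\mu$ is positive and increases. Hence $\Lambda$ is nonincreasing. The function $K$ is convex on $(0,\delta]$, because
\[
 \theta^2K''=(3-\mu)+2\theta\mu'-\theta^2\mu''\Bigl(\ln\frac1\theta+2+\ln\frac32\Bigr)-\theta^2
 \ge1.51-0.88-0.40-0.04>0.
\]
Here the first term is estimated at $\theta=0$ and the other three at $\theta=\delta$.

We now use \eqref{eq:num-K}. For $0.13\le\theta\le\delta$, the tangent at $0.13$ gives $K(\theta)>0.005>\Lambda(\theta)$. On $(0,0.13]$ the function $K$ is decreasing, since $K'(0.13)<0$. Any two consecutive points $\theta'<\theta''$ of the table satisfy $K(\theta'')>\Lambda(\theta')$. Hence $K>\Lambda$ on $[0.04,0.13]$. Finally, for $\theta\le0.04$ the first inequality in \eqref{eq:I} gives $I\ge K(0.04)-b(0)>0.58-0.47>0$.
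\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We give each vertex of a $5$-regular bipartite graph one further neighbour of very high degree. The new vertices are rarely occupied. They lower the occupation probability of the old vertices, and the recursion that computes this probability remains a contraction.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a $5$-regular bipartite graph with $251$ vertices in each class, and call its vertices \emph{ordinary}. For each class, add a \emph{special} vertex adjacent to all vertices of that class. The resulting graph is bipartite. Like every finite graph, it has finite covers of arbitrarily large girth, because free groups are residually finite. These covers are bipartite. In each of them, an ordinary vertex has five ordinary neighbours and one special neighbour, and a special vertex has $251$ ordinary neighbours.

Consider a uniform independent set in a cover of girth greater than $2k+1$. Fix a root, and condition on the states of the vertices at distance $k$ from it. The odds that the root is occupied are computed by the usual tree recursion. Each leaf has value $0$ or $\infty$, and a vertex whose children have values $z_1,\ldots,z_d$ has value $\prod_i(1+z_i)^{-1}$.

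Write $R$ for the value of an ordinary child of an ordinary vertex, $W$ for that of a child of a special vertex, and $S$ for that of a special child. For each type, the maximum and minimum over all leaf values are monotone in the depth of the subtree. Their limits satisfy
\[
 R^\pm=(1+R^\mp)^{-4}(1+S^\mp)^{-1},\qquad S^\pm=(1+W^\mp)^{-250},\qquad W^\pm=(1+R^\mp)^{-5}.
\]
Hence $R^\pm\in(0,1]$ and $R^\pm=f(R^\mp)$, where
\[
 W(R):=(1+R)^{-5},\qquad S(R):=(1+W(R))^{-250},\qquad f(R):=\frac{(1+R)^{-4}}{1+S(R)}.
\]

We use the coordinate $\operatorname{arsinh}\sqrt R$, which is standard for this recursion; see~\cite{lly}. In this coordinate the derivative of $f$ has absolute value
\[
 \kappa=(4+\Delta)\sqrt{\frac R{1+R}\cdot\frac f{1+f}},\qquad\Delta:=1250\,\frac W{1+W}\cdot\frac S{1+S}.
\]
For $0<R\le1$ we have $W\ge1/32$, and $W(1+W)^{-251}$ is decreasing in this range. Thus $\Delta\le\frac{1250}{33}(32/33)^{250}<0.02$. The tangent at $R=0.32$ shows that $(1+R)+(1+R)^5>16.17R$. Since $f\le(1+R)^{-4}$, it follows that
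\[
 \kappa^2\le\frac{4.02^2R}{(1+R)+(1+R)^5}<\frac{4.02^2}{16.17}<1.
\]
Therefore $R^+=R^-=:R_*$, and the limits $S^\pm$ and $W^\pm$ coincide as well.

Now $R_*(1+R_*)^4=1/(1+S(R_*))<1$, so $R_*<R_0$. As $k\to\infty$, the odds at an ordinary root tend to $R_*/(1+R_*)$, uniformly in the conditioning. Its occupation probability therefore tends to
\[
 \frac{R_*}{1+2R_*}<\frac{R_0}{1+2R_0}=c_5.
\]
At a special root the limiting odds are at most $(32/33)^{251}<0.001$. So the poset of a cover of sufficiently large girth satisfies $c(P)<c_5$.
\end{proof}

The same argument with $S=0$ gives the limit $c_5$ for $5$-regular bipartite graphs, as stated in the introduction.

\section{Limits of the criterion}

No choice of the weight $\varepsilon$ or of the ideal $V$ can improve Theorem~\ref{thm:lower} by $7\cdot10^{-4}$.

\begin{proposition}
The hypothesis of Proposition~\ref{prop:criterion} fails for every $\delta\ge0.1797$ and every $\varepsilon\ge0$.
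\end{proposition}

\begin{proof}
Put $\alpha:=0.1797$. Let $Q$ have one element, and let $F=Q$ with probability $2\alpha$ and $F=\varnothing$ otherwise. This defines a $\delta$-sparse pair. Any admissible $V$ is nonempty with probability at most $1-(1-\alpha)^3<1/2$. So the left-hand side of \eqref{eq:criterion} is at most
\[
 H\bigl((1-\alpha)^3\bigr)+8\alpha^3+\varepsilon<1.0387+\varepsilon.
\]
The right-hand side is $(1+\varepsilon)(H(\alpha)+2\alpha)>1.0388(1+\varepsilon)$.
\end{proof}

\appendix
\section{Numerical values}

The functions in the proof of Lemma~\ref{lem:pointwise} satisfy
\begin{equation}\label{eq:num-g}
\begin{aligned}
 g_1(0.555)&>0.00009,&\qquad 0&<g_1'(0.555)<0.001,\\
 g_2(0.58)&>0.0017,& 0&<g_2'(0.58)<0.01,\\
 g_3(0.9)&>0.0017,& -0.013&<g_3'(0.9)<0.
\end{aligned}
\end{equation}
The values of $\varphi$ needed there and in Lemma~\ref{lem:polygon} are, with error less than $2\cdot10^{-6}$,
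\[
 \varphi(0.555)=0.008746,\quad\varphi(0.58)=0.018546,\quad\varphi(0.821)=0.322115,\quad\varphi(0.95)=0.713603.
\]

With error less than $10^{-4}$, the bounds in Lemma~\ref{lem:polygon} take the values
\begin{equation}\label{eq:num-B}
\begin{aligned}
 B_1(0.5017)&=0.0318,&\quad B_2(0.55)&=0.1391,&\quad B_3(0.65)&=0.3883,\\
 B_1(0.55)&=0.1455,& B_2(0.65)&=0.3886,& B_3(0.915)&=0.9124.
\end{aligned}
\end{equation}

The functions in Section~5 satisfy
\begin{equation}\label{eq:num-K}
\begin{array}{c|ccccc}
 \theta&0.04&0.05&0.08&0.10&0.13\\ \hline
 K(\theta)>&0.58&0.40&0.121&0.044&0.0099\\
 \Lambda(\theta)<&0.19&0.117&0.030&0.0092&0.0001
\end{array}
\qquad\text{and}\qquad-0.095<K'(0.13)<0.
\end{equation}

\end{document}
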